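\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Monoids of IG-type and Maximal Orders:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated abelian monoid that is a maximal
order, and let $S\subseteq A\rtimes G$ be a monoid of IG-type with a
torsion-free group of quotients. Goffa and Jespers proved that the
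algebra $K[S]$ is a maximal order precisely when each minimal prime of
$S$ comes from a full orbit of minimal primes of $A$.

We give a short elementary proof of this theorem, over an arbitrary
field $K$. It uses neither the prime ideals of $K[S]$ nor any earlier
criterion for non-commutative maximal orders. The required case of
Brown's theorem on group algebras is proved along the way. The
argument also shows that $K[S]$ is a maximal order as soon as $S$ is
one.
\end{abstract}

\section{Introduction}

Monoids of I-type go back to Gateva-Ivanova and Van den Bergh
\cite{gateva}, who related them to the Yang-Baxter equation and showed
that their algebras are Noetherian PI-domains and maximal orders.
Jespers and Okni\'nski \cite{jes} identified them with the submonoids
of $A\rtimes G$ that project bijectively onto $A$, where $A$ is a free
abelian monoid of finite rank and $G$ permutes its basis. Goffa and
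Jespers \cite{gj} allowed $A$ to be any cancellative abelian monoid
with an action of a finite group $G$, and called the resulting monoids
of IG-type. Their main result \cite[Theorem 4.4]{gj} is the following.
Here $K$ is any field, $\Spec^0(A)$ is the set of minimal primes of
$A$, and $(I,\phi(I))=\{(a,\phi(a))\mid a\in I\}$.

\begin{theorem}\label{gj}
Let $S=\{(a,\phi(a))\mid a\in A\}\subseteq A\rtimes G$ be of IG-type,
where $A$ is a finitely generated maximal order and $SS^{-1}$ is
torsion-free. Then $K[S]$ is a Noetherian PI-domain. It is a maximal
order if and only if every minimal prime of $S$ equals
$$(Q_1\cap\cdots\cap Q_n,\ \phi(Q_1\cap\cdots\cap Q_n))$$
for some full orbit
$\{Q_1,\ldots,Q_n\}=\{\phi(a)(Q_1)\mid a\in A\}\subseteq\Spec^0(A)$.
\end{theorem}

The proof in \cite{gj} first describes all primes of $S$, by means of
the primes of $K[S]$ and the theory of rings graded by finite groups.
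It then applies the general criterion of Jespers and Okni\'nski
\cite{okni}, which requires an argument with divisorial ideals and a
study of the localizations of $S$. More general criteria were later
obtained by Goffa, Jespers and Okni\'nski \cite{gjo1,gjo2}. These rest
on a description of the height one primes of $K[S]$ and on Brown's
characterization \cite{brown} of the group algebras of
polycyclic-by-finite groups that are prime maximal orders. The proof
in \cite{gjo2} also uses localization at semiprime ideals of
non-commutative Krull orders.

None of these results is used here. Our tools are unique factorization
in Laurent polynomial rings and the following classical description of
a normal affine monoid by the facets of its cone (see
\cite[Chapter 2]{bg} and \cite{choui}).

\begin{theorem}\label{facets}
Let $A$ be a finitely generated abelian monoid that is a maximal order
in a torsion-free group of quotients $L$. There is a finite set $V$ of
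surjective homomorphisms $L\rightarrow\Z$ such that
\begin{enumerate}
\item $A=\{a\in L\mid v(a)\geq 0\text{ for all }v\in V\}$,
\item $v\mapsto Q_v=\{a\in A\mid v(a)>0\}$ is a bijection
$V\rightarrow\Spec^0(A)$,
\item $v\circ g\in V$ for all $v\in V$ and $g\in\Aut(A)$.
\end{enumerate}
\end{theorem}

The idea is as follows. The elements of an order that contains $K[S]$
and is equivalent to it have a common denominator. If the order is
larger than $K[S]$, then one of its elements has a pole. A single
identity lets us delete $G$-homogeneous components of this element
while keeping the pole. The powers of what remains have poles of
unbounded order, a contradiction. We run this argument for the
irreducible Laurent polynomials in Section 3 and for the facets in
Section 4. The converse is proved by constructing an explicit element.

The deletion of components is the familiar device from Artin's proof
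of the independence of characters. Reduction to an inertia group is
standard for orders in skew group rings and crossed products; see
\cite{bgl,ginosar,martin}. The result of Section 3 is a special case
of Brown's theorem, and a comparison of leading terms similar to the
one made there occurs in \cite[Proposition 2.1]{gjo2}.
Proposition~\ref{primes} is an explicit form of the height one case of
\cite[Theorem 4.2]{gj}, and the element constructed for the converse
generalizes the one in \cite[Example 4.8]{gj}.

\section{Monoids of IG-type}

The structural facts in this section are known
\cite[Section 2]{gj}. We include their short proofs.

\begin{definition}
Let a finite group $G$ act on a cancellative abelian monoid $A$, and
multiply in $A\rtimes G$ by $(a,g)(a',g')=(ag(a'),gg')$. A monoid of
IG-type is a submonoid of $A\rtimes G$ of the form
$S=\{(a,\phi(a))\mid a\in A\}$, for a map $\phi:A\rightarrow G$.
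\end{definition}

The set $\phi(A)$ is a submonoid, hence a subgroup, of $G$. Replacing
$G$ by the image of $\phi(A)$ in $\Aut(A)$ changes neither the monoid
$S$ nor the orbits in Theorem~\ref{gj}. So we assume that
$G=\phi(A)\subseteq\Aut(A)$. Put
$$k=|G|,\qquad L=AA^{-1},\qquad B=\{a\in A\mid\phi(a)=1\},\qquad
N=BB^{-1}.$$
We regard $L$ and $G$ as subgroups of $L\rtimes G$, so that
$B=S\cap L$. For $h=(a,g)$ we write $\overline h=g$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $B$ is $G$-invariant, and $H=B^{-1}S$ is the group of quotients
of $S$.
\item The projection $H\rightarrow L$ is bijective. The projection
$H\rightarrow G$ has kernel $N$, and $[L:N]=k$.
\item If $A$ is finitely generated and $H$ is torsion-free, then $L$
is free abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s=(a,g)\in S$ and $b\in B$. From $bs=(ba,g)$ we see that
$\phi(ba)=\phi(a)$. Both $s^k=ag(a)\cdots g^{k-1}(a)$ and
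$sbs^{k-1}=s^kg(b)$ belong to $S\cap L=B$. Hence $\phi(g(b))=1$, and
$B$ is $G$-invariant. So $B^{-1}S=SB^{-1}$ is a monoid. It is a group
because it contains $s^{-1}=(s^k)^{-1}s^{k-1}$.

(2) The formula for $s^k$ shows that each $a\in A$ divides an element
of $B$. Thus $L=B^{-1}A$ and $H\rightarrow L$ is onto. If $b^{-1}s$
and $c^{-1}t$ have the same first component ($b,c\in B$, $s,t\in S$),
then so do $cs,bt\in S$. Hence $cs=bt$, which gives injectivity.
Clearly $H\cap L=N$. The bijection $H\rightarrow L$ maps the $k$
cosets $N(a,g)$ onto the cosets $Na$.

(3) The torsion subgroup of $L$ is finite and $G$-invariant. Its
preimage in $H$ is finite and closed under multiplication, so it is
trivial.
\end{proof}

By part (2), an element of $H$ lies in $S$ exactly when its first
component lies in $A$. Moreover $B=N\cap A$, and $a^k\in N$ for all
$a\in L$.

From now on $A$ is finitely generated and $H$ is torsion-free.

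\begin{lemma}\label{unip}
If $g\in G$ acts trivially on a subgroup $M$ of $L$ and on $L/M$, then
$g=1$.
\end{lemma}
\begin{proof}
For $a\in L$ write $g(a)=am$ with $m\in M$. Then $a=g^k(a)=am^k$, so
$m=1$.
\end{proof}

We turn to the algebra. The group algebra $K[H]$ is free over the
Laurent polynomial ring $K[N]$, whose field of fractions we call $F$.
The set $\mathcal C$ of non-zero $G$-invariant elements of $K[B]$
consists of central regular elements of $K[H]$. Every non-zero
$f\in K[B]$ divides $\prod_{g\in G}g(f)\in\mathcal C$. Hence
$D=\mathcal C^{-1}K[S]$ contains $F$ and $H$, and
$$D=\bigoplus_{g\in G}D_g,\qquad\text{where }D_g=Fh
\text{ for any }h\in H\text{ with }\overline h=g .$$
As $D$ is finite dimensional over the central field $F^G$, it is the
classical ring of quotients of $K[S]$, and $K[S]$ satisfies a
polynomial identity.

The submonoid $C=\{a^k\mid a\in A\}$ of $B$ is finitely generated and
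$G$-invariant, and $A$ is a finite union of sets $Ca$. So $S$ is a
finite union of sets $Cs=sC$, and $K[S]$ is Noetherian. It is a domain
because the group algebra of a torsion-free polycyclic-by-finite group
over a field is a domain \cite[Theorem 37.5]{pass}. This last theorem,
also quoted in \cite{gj}, only justifies the word ``domain'' in
Theorem~\ref{gj}. It is not used below.

Write $q_g$ for the component of $q\in D$ in $D_g$. For $b\in B$ and
$y\in G$ we have
\begin{equation}\label{delete}
qb-y(b)q=\sum_{g\in G}\bigl(g(b)-y(b)\bigr)\,q_g .
\end{equation}
Replacing $q$ by this element deletes the component $q_y$ and creates
no new non-zero component. The new element lies in every subring of
$D$ that contains $K[S]$ and $q$.

\section{Torsion-free Groups of IG-type}

The monoid $S$ is a maximal order if no monoid $S'$ with
$S\subsetneq S'\subseteq H$ satisfies $sS't\subseteq S$ for some
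$s,t\in S$. Likewise, $K[S]$ is a maximal order if no ring $T$ with
$K[S]\subsetneq T\subseteq D$ satisfies $rTr'\subseteq K[S]$ for some
regular $r,r'\in K[S]$. Call a ring $T$ with
$K[S]\subseteq T\subseteq D$ \emph{bounded} if $zT\subseteq K[S]$ for
some $z\in\mathcal C$. The inverses of $r$ and $r'$ have denominators
in $\mathcal C$. Hence $K[S]$ is a maximal order if and only if it is
the only bounded ring.

Fix an irreducible element $p$ of $K[N]$ and let $w$ be the $p$-adic
valuation of $F$. Extend $w$ to a function on $D$ by
$$w(fh)=w(f)\quad(f\in F,\ h\in H),\qquad w(q)=\min_{g\in G}w(q_g).$$
This is well defined because $w$ vanishes on $N$. The inertia group of
$p$ is
$$E=\{h\in H\mid \overline h(n)\equiv n \bmod p
\text{ for all }n\in N\}.$$
If $h\in E$ then $\overline h(p)\equiv p\equiv 0$, so the irreducible
element $\overline h(p)$ is an associate of $p$. It follows that $E$
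is indeed a subgroup containing $N$, and that $pK[E]=K[E]p$. Put
$FE=\sum_{h\in E}Fh$.

\begin{lemma}\label{inertia}
The ring $K[E]/pK[E]$ is a domain. Consequently $w(q^j)=jw(q)$ for all
non-zero $q\in FE$ and $j\geq 1$.
\end{lemma}
\begin{proof}
The first claim is clear if $E=N$, so let $h\in E\setminus N$. Since
$N$ has finite index in the torsion-free group $L$, there is $n\in N$
with $\overline h(n)\neq n$. Write $\overline h(n)n^{-1}=m^i$, where
$i\geq 1$ and $m$ belongs to a basis of $N$. Then $p$ divides $m^i-1$.
For each irreducible factor $\pi$ of $m^i-1$ in $K[m]$, the ring
$K[N]/\pi K[N]$ is a Laurent polynomial ring in the other basis
elements over the field $K[m]/\pi K[m]$. So these factors remain prime
in $K[N]$, and we may assume that $p$ is one of them. This description
of $K[N]/pK[N]$ also shows that every element of $N$ congruent to $1$
modulo $p$ lies in the cyclic group $\gr(m)$.

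Let $M=\{a\in L\mid a^k\in\gr(m)\}$. Then $M$ is infinite cyclic,
$L/M$ is free abelian and $M\cap N=\gr(m)$. For $(a,g)\in E$ and
$x\in L$ we have $g(x^k)x^{-k}\equiv 1$, and thus $g(x)x^{-1}\in M$.
So $g$ preserves $M$ and acts trivially on $L/M$. Therefore
$$\theta:E\rightarrow L/M,\qquad (a,g)\mapsto aM,$$
is a homomorphism. Suppose $(a,g)\in\ker\theta$ and $g\neq1$. By
Lemma~\ref{unip}, $g$ acts on $M$ by inversion. Then $(a,g)^2=(1,g^2)$,
so $(a,g)$ is a non-trivial periodic element of $H$, which is
impossible. Hence $\ker\theta=M\cap N=\gr(m)$.

It follows that $K[E]/pK[E]$ is graded by the free abelian group
$\theta(E)$, with components $K'h$, where $h\in E$ and $K'$ is the
field $K[m]/pK[m]$. Its non-zero homogeneous elements are thus units.
Ordering $\theta(E)$ and comparing leading terms, we see that it is a
domain.

Finally, write $q=p^{w(q)}r$ with $r\in K[E]\setminus pK[E]$. The set
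$K[E]\setminus pK[E]$ is closed under products and under conjugation
by $p^{\pm1}$. Hence $q^j=p^{jw(q)}r'$ with $r'$ in this set, which
proves the second claim.
\end{proof}

\begin{proposition}\label{group}
Every bounded ring $T$ is contained in $K[H]$.
\end{proposition}
\begin{proof}
Suppose not. As $K[N]$ is factorial, we can choose $p$, $q\in T$ and
$g\in G$ with $w(q_g)<0$. Multiplying $q$ on the right by an element
$s\in S$ with $\overline s=g^{-1}$, we may assume that $w(q_1)<0$.

Let $y\in G$ lie outside the image of $E$. Since $B$ generates $N$,
there is $b\in B$ with $w(b-y(b))=0$. So (\ref{delete}) deletes $q_y$
without changing $w(q_1)$. Doing this for each such $y$, we obtain
$q\in T\cap FE$ with $w(q)<0$. For any $z\in\mathcal C$,
Lemma~\ref{inertia} gives $w(zq^j)=w(z)+jw(q)<0$ when $j$ is large.
Hence $T$ is not bounded, a contradiction.
\end{proof}

\section{Prime ideals and Maximal Orders}

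We now add the assumption that $A$ is a maximal order, and we take $V$
as in Theorem~\ref{facets}. Prime ideals of monoids are understood to
be non-empty and proper. If $V$ is empty, then $S=H$ has no primes and
$K[S]$ is a maximal order by Proposition~\ref{group}. So assume
$V\neq\emptyset$.

For $v\in V$ and $h=(a,g)\in H$, put $v(h)=v(a)$ and
$v^h=v^g=v\circ g$. This defines a right action on $V$, and
$Q_{v^g}=g^{-1}(Q_v)$. We have
$S=\{h\in H\mid v(h)\geq0\text{ for all }v\in V\}$ and
\begin{equation}\label{cocycle}
v(hh')=v(h)+v^h(h')\qquad(h,h'\in H).
\end{equation}
For each $v\in V$ choose $e_v\in B$ with
$$v(e_v)=0,\qquad u(e_v)>0\quad\text{for all }u\in V\setminus\{v\}.$$
For instance, take $e_v=\prod_{u\neq v}a_u^k$ with
$a_u\in Q_u\setminus Q_v$. For a non-empty subset $X$ of $V$ put
$$P_X=\{s\in S\mid v(s)>0\text{ for all }v\in X\}
=\Bigl(\bigcap_{v\in X}Q_v,\ \phi\bigl(\bigcap_{v\in X}Q_v\bigr)\Bigr).$$
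Since $e_v\in P_X$ exactly when $v\notin X$, we have
$P_X\subseteq P_Y$ if and only if $Y\subseteq X$. Finally, write
$$v\sim u\quad\text{if there is }s\in S\text{ with }v(s)=0
\text{ and }v^s=u.$$

\begin{proposition}\label{primes}
The relation $\sim$ is an equivalence relation on $V$. The minimal
primes of $S$ are the sets $P_X$, where $X$ is an equivalence class.
\end{proposition}
\begin{proof}
Reflexivity is clear, and transitivity follows from (\ref{cocycle}).
Let $s=(a,g)\in S$ with $v(s)=0$. The element $t=s^{-1}a^k$ of $H$ has
first component $g^{-1}(a^{k-1})$, so $t\in S$. Also $v^s(t)=0$ and
$v^{st}=v$. This proves symmetry.

Let $X$ be a class and $s,t\in S$. If $st\notin P_X$, then
$v(s)=v^s(t)=0$ for some $v\in X$. Then $v^s\in X$, and so
$s,t\notin P_X$. Thus $P_X$ is an ideal. Conversely, let
$s,t\notin P_X$, say $v(s)=u(t)=0$ with $u,v\in X$. As $v^s\sim u$,
there is $r\in S$ with $v^s(r)=0$ and $v^{sr}=u$. Then $v(srt)=0$, so
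$sSt\not\subseteq P_X$. Thus $P_X$ is prime.

Now let $P$ be any prime and $s\in P$. Choose $j\geq1$ with
$j\geq v(s)$ for all $v\in V$. A product $t$ of $j$ elements of $P_V$
satisfies $v^s(s^{-1}t)=v(t)-v(s)\geq0$ for all $v$. So
$(P_V)^j\subseteq sS\subseteq P$. The product of the ideals $P_X$, over
all classes $X$, lies in $P_V$. Hence $P$ contains one of them. As
they are pairwise incomparable, the result follows.
\end{proof}

The next lemma says that no non-trivial element of $G$ fixes a facet
pointwise. It will allow us to delete all components but one.

\begin{lemma}\label{facet}
If $v\in V$ and $1\neq g\in G$, then there is $b\in B$ with $v(b)=0$
and $g(b)\neq b$.
\end{lemma}
\begin{proof}
Suppose not. Then $g(e_v)=e_v$, so $v^g(e_v)=0$ and therefore $v^g=v$.
Let $a\in L$ with $v(a)=0$. For large $j$ the element $a^ke_v^j$ lies
in $N\cap A=B$, so it is fixed by $g$. Hence $g$ fixes $a^k$, and thus
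also $a$. So $g$ acts trivially on $\ker v$ and on $L/\ker v$,
contradicting Lemma~\ref{unip}.
\end{proof}

The equivalence of (1) and (4) below completes the proof of
Theorem~\ref{gj}.

\begin{theorem}\label{main}
Let $S\subseteq A\rtimes G$ be of IG-type, where $G=\phi(A)$, the
monoid $A$ is a finitely generated maximal order and $SS^{-1}$ is
torsion-free. For any field $K$, the following are equivalent.
\begin{enumerate}
\item $K[S]$ is a maximal order.
\item $S$ is a maximal order.
\item The classes of $\sim$ are the $G$-orbits in $V$.
\item Every minimal prime of $S$ is of the form $(I,\phi(I))$, where
$I$ is the intersection of a full $G$-orbit in $\Spec^0(A)$.
\end{enumerate}
In this case every $G$-orbit in $\Spec^0(A)$ yields a minimal prime of
$S$.
\end{theorem}
\begin{proof}
Since $P_X$ determines $X$, Proposition~\ref{primes} gives the
equivalence of (3) and (4), as well as the last assertion.

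\medskip\noindent
(3)$\Rightarrow$(1). Extend each $v\in V$ to $K[L]$ and to $K[H]$ by
taking the minimum over the support. On the Laurent polynomial ring
$K[L]$ this is a valuation. In $K[L\rtimes G]$ we have
$(\alpha g)(\alpha'g')=\alpha g(\alpha')gg'$ for
$\alpha,\alpha'\in K[L]$. Therefore
\begin{equation}\label{homog}
v(xx')=v(x)+v^g(x')\qquad
(x\in K[H]\cap D_g,\ x'\in K[H]\cap D_{g'}).
\end{equation}

Suppose $T\neq K[S]$ is a bounded ring. By Proposition~\ref{group},
$T\subseteq K[H]$. So $v(q_g)<0$ for some $q\in T$, $g\in G$ and
$v\in V$. By assumption $v^g\sim v$, so there is $s\in S$ with
$v^g(s)=0$ and $v^{g\overline s}=v$. Then $v(q_gs)=v(q_g)$. Replacing
$q$ by $qs$ and $g$ by $g\overline s$, we may thus assume that
$v^g=v$.

Let $y\in G$ with $y\neq g$. Lemma~\ref{facet}, applied to $g^{-1}y$,
gives $b\in B$ with $v(b)=0$ and $g(b)\neq y(b)$. As $v(g(b))=0$ and
$v(y(b))\geq0$, we get $v(g(b)-y(b))=0$. So identity (\ref{delete})
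deletes $q_y$ without changing $v(q_g)$. Doing this for each
$y\neq g$, we obtain $q\in T\cap D_g$ with $v(q)<0$. For any
$z\in\mathcal C$, formula (\ref{homog}) gives
$v(zq^j)=v(z)+jv(q)<0$ when $j$ is large. Hence $T$ is not bounded, a
contradiction.

\medskip\noindent
(1)$\Rightarrow$(2). If $S'$ is a monoid with
$S\subseteq S'\subseteq H$ and $sS't\subseteq S$ for some $s,t\in S$,
then $sK[S']t\subseteq K[S]$. So $K[S']=K[S]$ and $S'=S$.

\medskip\noindent
(2)$\Rightarrow$(3). Each class is contained in an orbit. Suppose that
a class $X$ is not a full orbit. Then $v^h\in X$ for some
$v\in V\setminus X$ and $h\in H$. Multiplying $h$ on the left by a
suitable element of $N$, we may assume that $v(h)=-l<0$. Since
$v:H\rightarrow\Z$ is onto, there are $h_0=1,h_1,\ldots,h_l=h$ in $H$
with $v(h_i)=-i$. Choose $i$ with $v^{h_{i-1}}\notin X$ and
$v^{h_i}\in X$, and put $u=v^{h_{i-1}}$ and $t=h_{i-1}^{-1}h_i$. By
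formula (\ref{cocycle}),
$$u\notin X,\qquad u^t\in X,\qquad u(t)=-1 .$$
Replacing $t$ by $e_u^jt$ with $j$ large preserves these properties
and makes $u'(t)>0$ for all $u'\in V\setminus\{u\}$. For $s\in P_X$ we
now get
$$u(ts)=-1+u^t(s)\geq0,\qquad
u'(ts)\geq u'(t)>0\quad(u'\neq u).$$
As $u\notin X$, this shows that $ts\in P_X$. So the monoid
$S'=\{x\in H\mid xP_X\subseteq P_X\}$ contains $S$ and the element
$t\notin S$. Since $S's\subseteq S$ for $s\in P_X$, the monoid $S$ is
not a maximal order.
\end{proof}

\begin{remark}
At the end of \cite{gjo2} the question is raised whether the
invariance condition on minimal primes in the criterion of that paper
is redundant when $S$ is a maximal order. The implication
$(2)\Rightarrow(4)$ shows that it is for the monoids considered here.
\end{remark}

Condition (3) is easy to test, as two known examples show. The first
is from \cite{gateva} and the second is \cite[Example 4.8]{gj}. In both
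cases the group of quotients is shown there to be torsion-free.

\begin{example}
If $S$ is of I-type, then $K[S]$ is a maximal order.
\end{example}
\begin{proof}
Let $a_1,\ldots,a_n$ be the basis of $A$. Then $V=\{v_1,\ldots,v_n\}$,
where $v_i$ is the exponent of $a_i$, and the elements
$x_j=(a_j,\phi(a_j))$ generate $S$. For $i\neq j$ we have $v_i(x_j)=0$,
so $v_i\sim v_i^{x_j}$. Thus $x_j$ maps each class not containing
$v_j$ onto itself, and hence also the remaining class. So the classes
are the orbits.
\end{proof}

\begin{example}
Let $A$ be the abelian monoid
$\langle a_1,a_2,a_3,a_4\mid a_1a_2a_3=a_4^2\rangle$, let $\sigma$
interchange $a_1$ and $a_2$, and put $\phi(a)=\sigma^d$, where $d$ is
the exponent of $a_4$ in $a$ modulo $2$. Then neither $S$ nor $K[S]$
is a maximal order.
\end{example}
\begin{proof}
The monoid $A$ is a maximal order with minimal primes
$Q_i=(a_i,a_4)$, $1\leq i\leq3$. An element outside $Q_i$ does not
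involve $a_4$, so $\phi$ is trivial on it. Hence all classes are
singletons, whereas $\{Q_1,Q_2\}$ is an orbit.
\end{proof}

\end{document}
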